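\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Quasi-projective $3$-manifold groups without cubulation]
{K\"ahler and quasi-projective $3$-manifold groups, without cubulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and Suciu proved that a $3$-manifold with empty or toroidal boundary
and quasi-projective fundamental group is a connected sum of graph manifolds,
and that if the boundary is non-empty and the group is K\"ahler, then the
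manifold is a thickened torus. We give short proofs which use neither virtual
fibering, nor largeness, nor any other consequence of the work of Agol,
Kahn--Markovic and Wise. The quasi-projective case is reduced to finding one
finite cover with first Betti number at least $7$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{}
A group is called \emph{K\"ahler} if it is the fundamental group of a compact
K\"ahler manifold, and \emph{quasi-projective} if it is the fundamental group
of a smooth, connected, complex quasi-projective variety. Few such groups
occur in $3$-dimensional topology. Carlson and Toledo \cite{CT89} showed in
1989 that closed hyperbolic $3$-manifold groups are not K\"ahler. Dimca and
Suciu \cite{DS09} extended this to all infinite fundamental groups of closed
$3$-manifolds, and Kotschick \cite{Ko12} gave a shorter proof.

Friedl and Suciu \cite{FS14} then allowed the $3$-manifold to have boundary
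and the variety to be non-compact. Their main results are as follows.

\begin{theorem}\label{thm:k}
Suppose the boundary of the $3$-manifold $N$ is a non-empty union of tori,
and $\pi_1(N)$ is K\"ahler. Then $N\cong S^1\times S^1\times[0,1]$.
\end{theorem}

\begin{theorem}\label{thm:qp}
Suppose the boundary of the $3$-manifold $N$ is a possibly empty union of
tori, and $\pi_1(N)$ is quasi-projective. Then every prime summand of $N$ is
a graph manifold.
\end{theorem}

\subsection{}
The proofs in \cite{FS14} compare two descriptions of the Alexander
polynomial, one from characteristic varieties, the other from the Thurston
norm and virtual fibering. Both theorems have since been strengthened.
Kotschick \cite{Ko13} determined all K\"ahler $3$-manifold groups. Biswas and
Mj \cite{BM15} determined the quasi-projective ones, and theirs is the
simplest proof of Theorem~\ref{thm:qp} that we know of. They pass to a finite
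cover whose group maps onto a free group of rank $3$, obtain a pencil from a
theorem of Bauer \cite{Ba97}, and apply the Hempel--Jaco theorem on finitely
generated normal subgroups.

Both of these proofs of Theorem~\ref{thm:qp} rest on the virtual specialness
of hyperbolic $3$-manifold groups, that is, on the work of Kahn--Markovic
\cite{KM12}, Wise \cite{Wi21} and Agol \cite{Ag13}. The purpose of this note
is to show that none of that theory is needed.

\subsection{}
Like Biswas and Mj, we end with a pencil and the Hempel--Jaco theorem. But a
dimension count produces the pencil as soon as $b_2<2b_1-6$
(Proposition~\ref{prop:pencil}). Our $3$-manifold groups satisfy $b_2\le b_1$,
so a finite cover with $b_1\ge7$ is enough. A reader who grants such a cover
needs only that proposition and the short argument of \S\ref{sec:qp3}.

Unless $N$ is closed and hyperbolic, the cover comes from residual finiteness
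(Lemma~\ref{lem:betti}). The closed hyperbolic case is the one that calls for
Agol's theorem in general. Here, however, the variety itself supplies the
homology. If some meridian of the divisor at infinity is non-trivial, then a
finite cover has many disjoint divisors of square zero at infinity, and the
Hodge index theorem forces $b_1$ to be large (Proposition~\ref{prop:infinity}).
This step adapts an argument of Loray, Pereira and Touzet \cite{LPT16}. If all
meridians are trivial, the group is K\"ahler, and we are back in the compact
situation of Carlson and Toledo.

Apart from standard topology and Hodge theory, the inputs are thus
geometrization, residual finiteness and the Hempel--Jaco theorem, together
with the Carlson--Toledo theorem in the one case just described.

For Theorem~\ref{thm:k} we keep Kotschick's first step, the Albanese map. A
Poincar\'e duality computation and residual finiteness then replace his use
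of Gromov's theorem on free products, orbifold groups and normal subgroups.

\subsection*{Convention}
All $3$-manifolds are compact, connected and orientable. For a connected
manifold $X$ with fundamental group $\pi$, we use freely that
$H^i(\pi;\R)\to H^i(X;\R)$ is bijective for $i=1$ and injective for $i=2$.

\section{Abelian subgroups and finite quotients}

Our finite covers come from the following lemma, a variant of the familiar
fact that maximal abelian subgroups of residually finite groups are separable.
Given a finite quotient $G$ of $\pi$ and a subgroup $A\le\pi$, we write $A_G$
for the image of $A$ in $G$.

\begin{lemma}\label{lem:index}
Let $\pi$ be residually finite, and let $C\le A\le\pi$, with $C$ abelian and
$A$ not virtually abelian. Then $[A_G:C_G]$ is unbounded as $G$ ranges over
the finite quotients of $\pi$.
\end{lemma}

\begin{proof}
For $G=\pi/P$ this index equals $[A:C(A\cap P)]$. Suppose it is maximal for
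$P$. Then $C(A\cap P)=C(A\cap P')$ for every finite-index normal subgroup $P'$
of $\pi$ contained in $P$, so $C(A\cap P)$ has abelian image in each
$\pi/P'$. By residual finiteness it is abelian. As it has finite index in $A$,
this is a contradiction.
\end{proof}

\section{K\"ahler groups}

The next observation is the first step in \cite{Ko12,Ko13}.

\begin{lemma}\label{lem:alb}
Let $\pi$ be a K\"ahler group with $b_1(\pi)>0$ and $H^4(\pi;\R)=0$. Then
there are a non-zero class $u\in H^2(\pi;\R)$ and a non-degenerate alternating
form $\sigma$ on $H^1(\pi;\R)$ such that $a\cup b=\sigma(a,b)\,u$ for all $a,b$.
\end{lemma}

\begin{proof}
Let $X$ be a compact K\"ahler manifold with group $\pi$, and let $\alpha,\beta$
be holomorphic $1$-forms on $X$. The class of
$\alpha\wedge\beta\wedge\ol\alpha\wedge\ol\beta$ comes from $H^4(\pi;\C)=0$.
Integrating against a power of the K\"ahler form gives $\alpha\wedge\beta=0$.
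So the Albanese image of $X$ is a curve, and $X$ maps onto its normalization
$S$. The map $H^*(S;\R)\to H^*(X;\R)$ is injective because $X$ is K\"ahler,
and it is onto in degree one because the Albanese map factors through $S$.
The lemma follows from Poincar\'e duality on $S$.
\end{proof}

\section{Quasi-projective groups}

\subsection{Standard facts}\label{sec:facts}
We write a smooth quasi-projective variety as $X=\ol X\setminus D$, with
$\ol X$ smooth and projective and $D$ a simple normal crossings divisor. By
the Riemann existence theorem and resolution of singularities, every connected
finite cover $X'\to X$ extends to a morphism $p\colon Y\to\ol X$ of smooth
projective varieties with $p^{-1}(X)=X'$. In particular, quasi-projectivity
passes to subgroups of finite index.

Let $Y$ be any connected complex manifold. Removing an analytic subset of
codimension at least two does not change $\pi_1(Y)$. If $\Delta\subset Y$ is a
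hypersurface with irreducible components $\Delta_1,\dots,\Delta_r$, then
$\pi_1(Y\setminus\Delta)\to\pi_1(Y)$ is onto, and its kernel is normally
generated by the \emph{meridians} $\mu_i$, the small loops around the
$\Delta_i$. Writing $\Div(\Delta)$ for the real vector space with basis the
$\Delta_i$, we also have the exact sequence of the pair,
\begin{equation}\label{eq:gysin}
H^1(Y\setminus\Delta;\R)\longrightarrow\Div(\Delta)\longrightarrow H^2(Y;\R).
\end{equation}
The first map is $\phi\mapsto\sum\phi(\mu_i)\Delta_i$, and the second takes a
divisor to its class.

By Deligne \cite[3.2.13, 3.2.14]{De71}, global logarithmic forms are closed,
and the spectral sequence
$H^q(\ol X,\Omega^p(\log D))\Rightarrow H^{p+q}(X;\C)$ degenerates at $E_1$.
Hence the map
\begin{equation}\label{eq:deligne}
H^0(\ol X,\Omega^k(\log D))\oplus\ol{H^0(\ol X,\Omega^k)}
\longrightarrow H^k(X;\C)
\end{equation}
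is injective for $k\ge1$ and bijective for $k=1$. (The edge map to
$H^k(\ol X,\mathcal O)$ kills the first summand and is an isomorphism on the
second.)

Finally, let $Y$ be smooth and projective of dimension $n\ge2$, with K\"ahler
class $\kappa$. The Hodge index theorem \cite[\S6.3]{Vo02} says that the form
$\int_Y a\,b\,\kappa^{n-2}$ on real $(1,1)$-classes has signature
$(1,h^{1,1}-1)$. So a subspace on which it vanishes identically has dimension
at most one.

\subsection{Pencils from Betti numbers}
By an \emph{orbifold group} we mean the quotient of the fundamental group of a
finitely punctured closed orientable surface by relations $c_j^{m_j}=1$, where
the $c_j$ are the loops around the punctures and $m_j\ge0$. An infinite
orbifold group acts properly discontinuously on the plane, preserving the
orientation \cite[\S2]{Sc83}. Its torsion-free subgroups are therefore free
groups or closed orientable surface groups.

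The following is the classical argument of Castelnuovo and de Franchis. See
\cite[Chapter~3]{ABCKT} for the dimension count in the compact case, and
\cite{Ba97,Ca03} for pencils defined by logarithmic forms.

\begin{proposition}\label{prop:pencil}
Let $\pi$ be a quasi-projective group with $b_2(\pi)<2b_1(\pi)-6$. Then $\pi$
has a finitely generated normal subgroup $K$ such that $\pi/K$ is an orbifold
group and $b_1(\pi/K)\ge2$.
\end{proposition}

\begin{proof}
Let $\pi=\pi_1(X)$. Put $V=H^0(\ol X,\Omega^1(\log D))$ and
$W=H^0(\ol X,\Omega^1)\subset V$, so that $b_1(\pi)=\dim V+\dim W$. Suppose
that no two linearly independent forms in $V$ have zero wedge product. Then
the kernel of $\bigwedge^2V\to H^0(\ol X,\Omega^2(\log D))$ meets the cone of
decomposable vectors only at $0$. That cone has dimension at least
$2\dim V-3$, so the map has rank at least $2\dim V-3$. The same reasoning
applies to $W$. By \eqref{eq:deligne}, products of degree one classes span a
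subspace of $H^2(X;\C)$ of dimension at least $2b_1(\pi)-6$. This subspace
lies in $H^2(\pi;\C)$, contrary to the hypothesis.

So there are independent $\omega_1,\omega_2\in V$ with
$\omega_1\wedge\omega_2=0$. Then $\omega_2=f\omega_1$ for a non-constant
rational function $f$, and $df\wedge\omega_1=0$ since both forms are closed.
Removing the indeterminacy locus from $X$, we may assume that
$f\colon X\to\CP^1$ is a morphism. There is a finite set
$\Sigma\subset\CP^1$, containing $\infty$, such that $f$ is a submersion and a
locally trivial fibration on $X^\circ=X\setminus f^{-1}(\Sigma)$, by generic
smoothness and generic topological triviality \cite[Corollaire~5.1]{Ve76}.
The components of the fibers form a connected finite cover $S$ of
$\CP^1\setminus\Sigma$, and $X^\circ\to S$ is a fibration with connected fiber
$F$. This gives an exact sequence
\[
\pi_1(F)\longrightarrow\pi_1(X^\circ)\longrightarrow\pi_1(S)\longrightarrow1 .
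\]

Let $K$ be the image of $\pi_1(F)$ in $\pi$. It is finitely generated because
$F$ is an algebraic variety, and normal because $\pi_1(X^\circ)\to\pi$ is
onto. The group $\pi/K$ is obtained from $\pi_1(S)$ by killing the images of
the meridians of $f^{-1}(\Sigma)$. Each of these is a loop in a small
punctured disk around a puncture of $S$, so $\pi/K$ is an orbifold group. On
$X^\circ$ both $\omega_1$ and $\omega_2$ are multiples of $df$, so they vanish
on $F$. Their periods thus give two independent homomorphisms $\pi/K\to\C$.
\end{proof}

\subsection{Betti numbers from the divisor at infinity}
The next proof is modelled on that of \cite[Theorem~A]{LPT16}, which concerns
rank two representations that are not quasi-unipotent at infinity. The idea of
combining residual finiteness with the Hodge index theorem is taken from
there. We use centralizers in place of a representation, and we need only a
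Betti number, where that paper constructs a fibration.

\begin{proposition}\label{prop:infinity}
Let $\pi$ be a residually finite quasi-projective group which is not virtually
abelian. Suppose the centralizer of each non-trivial element is infinite
cyclic and equal to its own normalizer. Then either $\pi$ is K\"ahler, or it
has finite-index subgroups with arbitrarily large first Betti number.
\end{proposition}

\begin{proof}
Let $\pi=\pi_1(X)$ with $X=\ol X\setminus D$. Multiplying by $\CP^1$, we may
assume $\dim X\ge2$. Omitting from $D$ the components whose meridians are
trivial does not change $\pi$, so we may assume that all meridians are
non-trivial. If $D$ is now empty, then $\pi$ is K\"ahler. Otherwise let $E$ be
a connected component of $D$, with irreducible components $E_1,\dots,E_r$ and
meridians $\mu_1,\dots,\mu_r$.

\smallskip
\emph{Step 1: the group near $E$ is cyclic.}
Let $q\colon\widehat X\to\ol X$ be the real oriented blow-up along the
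components of $D$. Where $D=\{z_1\cdots z_s=0\}$, it is obtained by passing to
polar coordinates in $z_1,\dots,z_s$. Thus $\widehat X$ is a compact
topological manifold with interior $X$, the fibers of $q$ are products of
circles, and $M=q^{-1}(E)$ is a component of $\partial\widehat X$. The image
of an open collar of $M$ is an open neighborhood $U$ of $E$ with $U\cap D=E$
and $U\setminus E\simeq M$. Rotating the direction normal to $E_i$ defines a
circle action on $M_i=q^{-1}(E_i)$, whose orbits are freely homotopic to
$\mu_i$.

Let $\widetilde M$ be a component of the preimage of $M$ in the universal cover
of $\widehat X$. If $x\in\widetilde M$ lies over $M_i$, then the lifted orbit
starting at $x$ ends at $g_i(x)\,x$, for some $g_i(x)\in\pi\setminus\{1\}$
which is locally constant in $x$. If $x$ also lies over $M_j$, then $g_i(x)$
and $g_j(x)$ commute, because both orbits lie in one fiber of $q$. As their
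centralizers are abelian, these centralizers coincide. So the centralizer
$C(x)$ of $g_i(x)$ does not depend on $i$. It is locally constant on each of
finitely many closed sets covering $\widetilde M$, hence equal to a fixed
subgroup $C\cong\Z$. If $\gamma\in\pi$ preserves $\widetilde M$, then
$C=C(\gamma x)=\gamma C\gamma^{-1}$, so $\gamma\in C$. In other words,
$\pi_1(U\setminus E)$ maps into $C$.

We obtain $\phi\colon\pi_1(U\setminus E)\to C\cong\Z$ with all
$\phi(\mu_i)\ne0$. By \eqref{eq:gysin}, the class of the divisor
$Z=\sum\phi(\mu_i)E_i$ vanishes in $H^2(U;\R)$.

\smallskip
\emph{Step 2: many copies of $Z$.}
Given $k$, Lemma~\ref{lem:index} provides a finite quotient $G$ of $\pi$ with
$[G:C_G]\ge k$. Extend the corresponding regular cover $X'\to X$ to
$p\colon Y\to\ol X$ as in \S\ref{sec:facts}. By Step~1, $p^{-1}(U\setminus E)$
has $m\ge k$ components. A divisor does not disconnect a connected complex
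manifold, so $p^{-1}(U)$ also has $m$ components $U_1,\dots,U_m$. Write
$p^*Z=Z_1+\dots+Z_m$ with $Z_j$ supported in $U_j$.

The map $U_j\to U$ is proper and its image contains $U\setminus E$, so it is
onto. Hence some irreducible component of $p^{-1}(E_1)$ lies in $U_j$ and maps
onto $E_1$. Its coefficient in $Z_j$ is a positive multiple of $\phi(\mu_1)$.
The $Z_j$ are therefore non-zero with disjoint supports, and they span an
$m$-dimensional subspace of $\Div(p^{-1}(D))$.

Represent the class of $Z_j$ by a closed $2$-form $\eta_j$ with compact support
in $U_j$. Clearly $\eta_i\wedge\eta_j=0$ for $i\ne j$. On $U_j$ the form
$\eta_j$ represents the pull-back of $[Z]|_U=0$, so there $\eta_j=d\theta_j$,
and $\eta_j\wedge\eta_j=d(\theta_j\wedge\eta_j)$ is exact on $Y$. By the Hodge
index theorem, the classes $[Z_j]$ span at most a line in $H^2(Y;\R)$. Now
\eqref{eq:gysin}, with $\Delta=p^{-1}(D)$, gives $b_1(X')\ge m-1\ge k-1$.
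\end{proof}

\section{Three-manifold groups}

\subsection{Standard facts}
Let $N$ be a $3$-manifold whose boundary consists of $m\ge0$ tori, and put
$\pi=\pi_1(N)$. A general reference for what follows is \cite{AFW15}.

By duality, the image of $H^1(N;\R)\to H^1(\partial N;\R)$ has dimension $m$;
in particular $b_1(N)\ge m$. Since $\chi(N)=0$, we have
\begin{equation}\label{eq:b2}
b_2(\pi)\le b_2(N)=b_1(N)-1+b_3(N)\le b_1(\pi).
\end{equation}
By the prime decomposition and the sphere theorem, $\pi$ is a free product of
finite groups, copies of $\Z$, and groups of aspherical $3$-manifolds. Hence
$H^4(\pi;\R)=0$.

We use three consequences of the geometrization theorem of Thurston and
Perelman. The first is the Poincar\'e conjecture. The second is that $\pi$ is
residually finite \cite{He87}. The third is that if some prime summand of $N$
is not a graph manifold, then the JSJ decomposition of that summand has a
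\emph{hyperbolic piece}. The group of this piece is a subgroup
$\Lambda\le\pi$ isomorphic to a torsion-free lattice in
$\mathrm{PSL}_2(\C)$. In particular, $\Lambda$ is not virtually abelian.

We also quote two older theorems.

\begin{theorem}[Hempel--Jaco \cite{HJ72}; see {\cite[Theorem~11.1]{He76}}]
\label{thm:hj}
Let $K$ be a non-trivial, finitely generated, normal subgroup of infinite index
in $\pi_1(N)$. Then $K\cong\Z$, or $\pi_1(N)/K$ is virtually cyclic.
\end{theorem}

\begin{theorem}[Carlson--Toledo \cite{CT89}]\label{thm:ct}
The fundamental group of a closed hyperbolic $3$-manifold is not K\"ahler.
\end{theorem}

\subsection{Homology of finite covers}
Results of the following kind are due to Kojima \cite{Kj87} and Luecke
\cite{Lu88}. We include a proof of the case we need.

\begin{lemma}\label{lem:betti}
Suppose that a prime summand of $N$ has a hyperbolic piece, and that $N$ is
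not a closed hyperbolic manifold. Then $N$ has finite covers with arbitrarily
large first Betti number.
\end{lemma}

\begin{proof}
If $N$ has a boundary torus, let $C\le\pi$ be the image of its group. By
Lemma~\ref{lem:index} with $A=\pi$, there are finite covers with arbitrarily
many boundary tori, and we are done.

Now let $N$ be closed. If $N$ is not prime, let $T$ be the sphere splitting off
the given summand. If $N$ is prime, let $T$ be a JSJ torus. Put $C=\pi_1(T)$
and cut $N$ along $T$. Let $A\ge C$ be the group of the component containing
the hyperbolic piece, and $B\ge C$ the group of the other component, if there
is one. All of these are subgroups of $\pi$.

If $T$ is a sphere, then $C=1$ and $B\ne1$. If $T$ is a separating torus, then
$B$ is non-abelian, since the boundary of the second component injects on
$\pi_1$ but, by duality, not on $H_1$. In both cases $B_G\ne C_G$ for some
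finite quotient $G$. Fix $k\ge2$. The indices $[A_G:C_G]$ and $[B_G:C_G]$ do
not decrease when the kernel of $\pi\to G$ shrinks. So by
Lemma~\ref{lem:index} we can arrange that $[A_G:C_G]\ge k$ and, when $B$ is
present, $[B_G:C_G]\ge2$.

In the regular cover with group $G$, the preimage of $T$ has $e=[G:C_G]\ge k$
components, and its complement has at most $e/k+e/2$ components. The group of
the cover maps onto that of the dual graph, which is free of rank at least
$1+e(\frac12-\frac1k)\ge k/2$.
\end{proof}

\section{K\"ahler $3$-manifold groups}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
We first show that $N$ has exactly two boundary tori. Cohomology has real
coefficients. Since $b_1(N)>0$, Lemma~\ref{lem:alb} gives a non-zero
$u\in H^2(N)$ and a non-degenerate alternating form $\sigma$ on $H^1(N)$ with
$a\cup b=\sigma(a,b)u$. By duality, choose $\psi\in H^1(N,\partial N)$ with
$u\cup\psi\ne0$, and let $\psi_0$ be its image in $H^1(N)$. For every
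$a\in H^1(N)$,
\[
\sigma(a,\psi_0)\,u\cup\psi=a\cup\psi_0\cup\psi=a\cup\psi\cup\psi=0 .
\]
Thus $\psi_0=0$, so $\psi=\delta c$ with $c\in H^0(\partial N)$. From
$0\ne u\cup\delta c=\pm\delta(u|_{\partial N}\cup c)$ we see that $u|_T\ne0$
for some boundary torus $T$. As $\sigma$ is non-degenerate, the restriction
$H^1(N)\to H^1(T)$ is injective. It follows that $b_1(N)=2$, and that the
image of $H^1(N)$ in $H^1(\partial N)$ has dimension $2$. This dimension is
the number of boundary tori.

Every finite cover of $N$ also has K\"ahler group, and so also has exactly two
boundary tori. Hence $T$ has connected preimage in every finite cover, which
means that $\pi_1(T)$ maps onto every finite quotient of $\pi_1(N)$. By
residual finiteness, $\pi_1(N)$ is abelian. It is then not a non-trivial free
product, so $N$ is prime by the Poincar\'e conjecture. Having boundary, $N$ is
irreducible, hence aspherical, and $\pi_1(N)\cong\Z^2$. An irreducible
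orientable $3$-manifold with this group is $S^1\times S^1\times[0,1]$
\cite[Theorem~10.6]{He76}.
\end{proof}

\section{Quasi-projective $3$-manifold groups}\label{sec:qp3}

\begin{proof}[Proof of Theorem~\ref{thm:qp}]
Suppose that $\pi=\pi_1(N)$ is quasi-projective and that some prime summand of
$N$ is not a graph manifold. Let $\Lambda\le\pi$ be the group of a hyperbolic
piece.

We claim that $\pi$ has a finite-index subgroup $\pi'$ with $b_1(\pi')\ge7$.
This follows from Lemma~\ref{lem:betti}, unless $N$ is closed and hyperbolic.
In that case the centralizer of a non-trivial element is the stabilizer of its
axis in $\mathbb H^3$. This stabilizer is infinite cyclic, and anything
normalizing it preserves the axis. So Proposition~\ref{prop:infinity} applies,
and its first alternative is excluded by Theorem~\ref{thm:ct}. This proves the
claim.

The group $\pi'$ is quasi-projective. By \eqref{eq:b2}, applied to the
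corresponding cover of $N$, it satisfies
\[
b_2(\pi')\le b_1(\pi')<2b_1(\pi')-6 .
\]
Proposition~\ref{prop:pencil} gives a finitely generated normal subgroup $K$ of
$\pi'$ such that $Q=\pi'/K$ is an orbifold group with $b_1(Q)\ge2$. Since $Q$
is not virtually cyclic, $K$ is trivial or infinite cyclic by
Theorem~\ref{thm:hj}.

The lattice $\Lambda'=\Lambda\cap\pi'$ has no non-trivial cyclic normal
subgroup, so it embeds in $Q$. Being torsion-free, it is a free group or a
closed orientable surface group. But if $\Lambda'$ is cocompact, then
$H_3(\Lambda')\ne0$. If it is not cocompact, then it is non-abelian and
contains $\Z^2$. Neither is possible for a free group or a surface group.
\end{proof}

\section{Open questions}

Harmonic maps enter the argument from the complex side only through
Theorem~\ref{thm:ct}. Also, inequality \eqref{eq:b2} holds for all orientable
Poincar\'e duality groups of dimension $3$. We do not know the answers to the
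two questions this suggests.

\begin{question}
Can Theorem~\ref{thm:ct} be proved using only residual finiteness and the
Hodge theory of finite covers, with constant coefficients?
\end{question}

\begin{question}
Is every quasi-projective, orientable Poincar\'e duality group of dimension
$3$ the fundamental group of a Seifert fibered manifold?
\end{question}

\end{document}
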